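\documentclass[aps,prd,reprint,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{bm}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Bounding $\eta\to\pi^0\pi^0$ by $\eta\to\pi^+\pi^-$ and sharpening both searches via $\eta'\to\pi^+\pi^-\eta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $CPT$ invariance and unitarity bound the rate of $\eta\to\pi^0\pi^0$ by that of $\eta\to\pi^+\pi^-$, whatever the isospin of the $CP$-violating source. The ratio is at most $4.7$, up to explicit terms from $CP$-violating radiative decays. When these terms are negligible, existing data imply $\B(\eta\to\pi^0\pi^0)<2.1\times10^{-5}$ at 90\% confidence level, 17 times below the best direct limit. An arbitrary $CP$-violating $\eta\to\gamma\gamma$ amplitude raises this only to $5.5\times10^{-5}$. For $\eta$ mesons tagged by $\eta'\to\pi^+\pi^-\eta$ at the Super $\tau$-Charm Facility, the same ratio lowers the projected limit from $6.9\times10^{-7}$ to $3.5\times10^{-7}$. In addition, the $\eta'\to4\pi$ background vanishes when the $\eta$ candidate decays in the plane of the tag pions. Under stated statistical assumptions, this gives a further factor of $1.2$--$2.3$, depending on the purity of the sample.
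\end{abstract}

\maketitle

\section{Introduction}

The $\eta$ meson is a narrow eigenstate of parity ($P$) and charge conjugation ($C$), which makes it a natural place to look for flavor-conserving $CP$ violation~\cite{Gan}. The simplest tests are its two-pion decays. We write $\B_{+-}=\B(\eta\to\pi^+\pi^-)$ and $\B_{00}=\B(\eta\to\pi^0\pi^0)$. At 90\% confidence level (C.L.), the best direct limits are~\cite{KLOE,GAMS,PDG}
\begin{equation}
\B_{+-}<4.4\times10^{-6},\qquad \B_{00}<3.5\times10^{-4}.
\label{direct}
\end{equation}

Kang {\it et al.}~\cite{Kang} proposed to reduce the continuum backgrounds to rare $\eta$ decays by tagging the $\eta$ in $J/\psi\to\gamma\eta'$, $\eta'\to\pi^+\pi^-\eta$. BESIII has since applied this tag to leptonic modes~\cite{BEStag}. For $10^{12}$ $J/\psi$ events at the Super $\tau$-Charm Facility (STCF), the simulation of Ref.~\cite{Kang} gave
\begin{equation}
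\B_{+-}<7.5\times10^{-8},\qquad \B_{00}<6.9\times10^{-7},
\label{stcf}
\end{equation}
with $\eta'\to4\pi$ as the main background. The two channels were treated as unrelated.

Electric dipole moments suggest far smaller values, $10^{-14}$ to $10^{-17}$, provided that different contributions to them do not cancel~\cite{Gorchtein,Zhevlakov,Gan}. We do not improve on those estimates. Our concern is with limits that, like the direct ones, need no such proviso. A purely isoscalar source gives $\B_{00}\simeq\B_{+-}/2$. Once an isotensor source is admitted, however, the two effective couplings are independent, and it might seem that the neutral decay could occur alone.

In this article we show that rescattering prevents this, and we derive the largest possible ratio of the two rates. The tools are well known. They are Watson's theorem~\cite{Watson} as used for $K\to\pi\pi$~\cite{WuYang,Gardner}, its multichannel form~\cite{Wolfenstein}, recently applied to charm decays~\cite{Pich}, and a Schwarz inequality of the Bell--Steinberger type~\cite{Bell}. To our knowledge they have not been used to bound $\eta\to\pi^0\pi^0$. We then show how the orientation of the tag plane improves the search at STCF. All results are analytic, and no simulation is performed.

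\section{$\eta\to\pi^0\pi^0$}
\label{neutral}

An $S$-wave $\pi^0\pi^0$ pair of mass $m_\eta$ scatters into $\pi^+\pi^-$ with a probability of about 65\%. To turn this fact into a bound we assume that
\begin{enumerate}
\item[(a)] unitarity and $CPT$ invariance hold;
\item[(b)] the nonresonant scattering is constant across the $\eta$ width, $\Gamma=1.3$~keV;
\item[(c)] the nonresonant scattering conserves $P$ and $C$.
\end{enumerate}
Assumption (c) is mild. An interaction saturating the limit on $\B_{+-}$ would give nonresonant $P$-violating amplitudes of order $\sqrt{\B_{+-}\Gamma/m_\eta}\sim3\times10^{-6}$, to be compared with $\sqrt{\B_{+-}}\sim2\times10^{-3}$.

Near an isolated resonance, the $J=0$ scattering matrix has the form~\cite{Weinberg}
\begin{equation}
S(E)=\left[1-\frac{i\Gamma\,|a\rangle\langle a|}{E-m_\eta+i\Gamma/2}\right]S_0 ,
\label{BW}
\end{equation}
where $S_0$ is unitary and $|a\rangle$ is the unit vector of decay amplitudes. If $P_X$ projects on a class $X$ of final states, its branching fraction is $\|P_Xa\|^2$.

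The antiunitary $CPT$ operator satisfies $\Theta S\Theta^{-1}=S^\dagger$. Inserting Eq.~(\ref{BW}), the constant terms give $\Theta S_0\Theta^{-1}=S_0^\dagger$. The residues give $|\Theta a\rangle\langle\Theta a|=S_0^\dagger|a\rangle\langle a|S_0$. Hence, for some phase $\xi$,
\begin{equation}
e^{i\xi}|a\rangle=S_0|\Theta a\rangle .
\label{watson}
\end{equation}

Let $|n\rangle$ be the $S$-wave $\pi^0\pi^0$ state, with its phase chosen so that $\Theta|n\rangle=|n\rangle$. Divide all other states into $\Theta$-invariant classes $X$, and define
\begin{equation}
r=|\langle n|S_0|n\rangle|,\qquad p_X=\|P_XS_0n\|^2 .
\end{equation}
Here $p_X$ is the probability of $\pi^0\pi^0\to X$, and $\sum_Xp_X=1-r^2$. Projecting Eq.~(\ref{watson}) on $|n\rangle$ gives
\begin{equation}
e^{i\xi}\langle n|a\rangle=\langle n|S_0|n\rangle\langle n|a\rangle^*
+\sum_X\langle n|S_0^\dagger P_X|a\rangle^* ,
\end{equation}
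where we used $S_0^\dagger|n\rangle=\Theta S_0|n\rangle$ in the last term. Since $|\langle n|a\rangle|^2=\B_{00}$, the triangle inequality yields
\begin{equation}
(1-r)\sqrt{\B_{00}}\le\sum_XO_X,\quad O_X=|\langle n|S_0^\dagger P_X|a\rangle| .
\label{general}
\end{equation}

By (c), the state $S_0|n\rangle$ has $J^{PC}=0^{++}$. Only the $0^{++}$ part $\B_X^+$ of each branching fraction therefore contributes, and the Schwarz inequality gives
\begin{equation}
O_X\le\sqrt{p_X\B_X^+}.
\label{schwarz}
\end{equation}
In particular, $\eta\to3\pi$ and the $P$-conserving parts of $\eta\to\gamma\gamma$ and $\eta\to\pi^+\pi^-\gamma$ drop out. Isospin symmetry has not been used so far.

Consider first the case in which $\pi^+\pi^-$ is the only other channel. Then $p_{+-}=1-r^2$, and Eqs.~(\ref{general}) and (\ref{schwarz}) become
\begin{equation}
\B_{00}\le R\,\B_{+-},\qquad R=\frac{1+r}{1-r}.
\label{ratio}
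\end{equation}
In the isospin basis, $|n\rangle=-\sqrt{1/3}\,|0\rangle+\sqrt{2/3}\,|2\rangle$. With the $S$-wave phase shifts $\delta_I$ and $\Delta=\delta_0-\delta_2$,
\begin{equation}
r=\left|\tfrac13e^{2i\delta_0}+\tfrac23e^{2i\delta_2}\right|=\sqrt{1-\tfrac89\sin^2\Delta}.
\label{r}
\end{equation}

The constant $R$ cannot be lowered. Up to an overall phase, the two-channel solutions of Eq.~(\ref{watson}) have isospin amplitudes $A_Ie^{i\delta_I}$ with arbitrary real $A_I$. Then $\B_{+-}+\B_{00}=A_0^2+A_2^2$ and
\begin{equation}
\B_{+-}-\B_{00}=\tfrac13(A_0^2-A_2^2)+\tfrac{4\sqrt2}{3}A_0A_2\cos\Delta .
\end{equation}
This quadratic form has eigenvalues $\pm r$. The ratio $\B_{00}/\B_{+-}$ thus fills exactly the interval $[1/R,R]$.

At $\sqrt s=m_\eta$, the dispersive parametrizations of Refs.~\cite{CGL} and \cite{GKPY} give $(\delta_0,\delta_2)=(47.9^\circ,-10.5^\circ)$ and $(48.4^\circ,-10.1^\circ)$, respectively. The central values are therefore $\Delta\simeq58.5^\circ$, $r\simeq0.595$ and $R\simeq3.9$.

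Reference~\cite{CGL} quotes an error of $1.5^\circ$ on $\Delta$ at the kaon mass, and we allow $2^\circ$ at $m_\eta$. Isospin breaking is smaller. At leading order in chiral perturbation theory (ChPT), the pion mass difference changes the charge-exchange element of $S_0$ by 1\%, which is equivalent to $1^\circ$. Photon corrections to the inclusive probability $1-r^2$ are of similar size. Since $R$ decreases with $\Delta$ in this range, we use throughout the conservative value $\Delta=55^\circ$, that is,
\begin{equation}
1-r^2>0.596,\qquad R<4.5 .
\label{inputs}
\end{equation}

\section{$\eta\to\gamma\gamma$ and $\eta\to\pi^+\pi^-\gamma$}
\label{radiative}

The radiative channels have small $p_X$ but large branching fractions, and their $CP$-violating parts are only weakly constrained. They must therefore be kept in Eq.~(\ref{general}).

For $X=\gamma\gamma$, the $J=0$ part of the unpolarized $\gamma\gamma\to\pi^0\pi^0$ cross section is $\sigma_0=2\pi p_{\gamma\gamma}/m_\eta^2$. Near $m_\eta$, Crystal Ball measured about 10~nb in $|\cos\theta|<0.8$~\cite{CB}. We take $\sigma_0<20$~nb, so that $p_{\gamma\gamma}<2.5\times10^{-6}$. With a 2\% allowance for photon conversion into lepton pairs,
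\begin{equation}
O_{\gamma\gamma}\le2.1\times10^{-3}\sqrt{(1-r^2)\,\B_{\gamma\gamma}^+}.
\label{Ogg}
\end{equation}

Next let $X=c$ contain $\pi^+\pi^-$ together with any radiation. At leading order in ChPT, the $\pi^0\pi^0\pi^+\pi^-$ vertex can be written so that it depends only on the $\pi^0\pi^0$ mass and emits no photon. The pair then radiates as in the decay of a pointlike scalar. Put
\begin{equation}
x=\frac{2E_\gamma}{m_\eta},\quad \beta^2=1-\frac{4m_\pi^2}{m_\eta^2},\quad \beta_x^2=\frac{\beta^2-x}{1-x},
\end{equation}
with $\beta^2=0.740$. The standard inner-bremsstrahlung spectrum is
\begin{align}
\frac{dp}{dx}&=p_c\,\frac{2\alpha}{\pi}\,\frac{1-x}{x}\,\frac{\beta_x}{\beta}\,g(\beta_x),\\
g(v)&=\frac{1+v^2}{2v}\ln\frac{1+v}{1-v}-1 ,
\end{align}
and $g(\beta)=1.62$. The series of $g$ starts at $v^2$ and has positive coefficients, so $g(v)/v$ increases. Using $(1-x)\beta_x^2=\beta^2-x$, we obtain
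\begin{equation}
\frac{dp}{dx}\le p_c\,\frac{2\alpha}{\pi}\,g(\beta)\,\frac{1-x/\beta^2}{x}.
\label{brems}
\end{equation}

We split the $0^{++}$ part of $P_c|a\rangle$ into two vectors. The first is $\eta\to\pi^+\pi^-$ with its inner bremsstrahlung, which has the same spectrum. A peak search is sensitive at least to events with $E_\gamma<1$~MeV. By Eq.~(\ref{brems}), harder photons add at most $(2\alpha/\pi)g(\beta)\ln203=4.0\%$ to the rate. The norm of this vector is thus at most $1.02\sqrt{\B_{+-}}$.

The second vector, $|a_D\rangle$, describes direct electric emission. It is an independent source of $CP$ violation~\cite{Geng,Gao}, with branching fraction $\B_D$. The Schwarz inequality with weight $x$, followed by Eq.~(\ref{brems}), gives
\begin{align}
|\langle n|S_0^\dagger|a_D\rangle|^2&\le\int x\,dp\int\frac{d\B_D}{x}\nonumber\\
&\le p_c\,\frac{\alpha}{\pi}\,\beta^2g(\beta)\,\langle x^{-1}\rangle\,\B_D ,
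\label{OD}
\end{align}
where the average is over the direct spectrum and $(\alpha/\pi)\beta^2g(\beta)=2.8\times10^{-3}$.

Collecting these terms in Eq.~(\ref{general}) and using $p_c\le1-r^2$, we arrive at the main inequality,
\begin{align}
\sqrt{\B_{00}}\le\sqrt R\,\Big[&1.02\sqrt{\B_{+-}}+2.1\times10^{-3}\sqrt{\B_{\gamma\gamma}^+}\nonumber\\
&+0.053\sqrt{\langle x^{-1}\rangle\B_D}\,\Big].
\label{master}
\end{align}

We have neglected the remaining channels, such as $4\pi^0$, $\pi^0\gamma\gamma$, $\pi^+\pi^-\pi^0\gamma$ and $l^+l^-$. Apart from bremsstrahlung in $\eta\to3\pi$, which has the wrong parity, their branching fractions total less than $10^{-3}$~\cite{PDG}. They are reached from $\pi^0\pi^0$ only through a nearly closed phase space or through anomalous or higher-order electromagnetic vertices. Even a total $p_X$ of $10^{-6}$ would add only $4\times10^{-5}$ to the bracket, which is 2\% of its first term at the present limit.

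We now evaluate Eq.~(\ref{master}) in three cases.

{\it (i) No direct radiative $CP$ violation.} Setting $\B_{\gamma\gamma}^+=\B_D=0$ gives
\begin{equation}
\B_{00}\le4.7\,\B_{+-},
\label{final}
\end{equation}
and the charged limit in Eq.~(\ref{direct}) implies
\begin{equation}
\B(\eta\to\pi^0\pi^0)<2.1\times10^{-5}\quad(90\%\ \text{C.L.}).
\label{limit}
\end{equation}
This is 17 times below the direct limit. If the photons are emitted at their usual cost, $\B_D\sim\alpha\B_{+-}$ and $\B_{\gamma\gamma}^+\sim\alpha^2\B_{+-}$, the bound changes by less than 2\%.

{\it (ii) Arbitrary $CP$ violation in $\eta\to\gamma\gamma$.} We keep $\B_D=0$ but let the entire two-photon rate violate $CP$, so that $\B_{\gamma\gamma}^+\le0.41$ including conversions. The bracket is at most $(2.14+1.35)\times10^{-3}$, and
\begin{equation}
\B_{00}<5.5\times10^{-5}\quad(90\%\ \text{C.L.}).
\end{equation}

{\it (iii) Direct electric emission as well.} A dipole spectrum is proportional to $x^3(1-x)\beta_x^3|F|^2$. It has $\langle x^{-1}\rangle\simeq2.4$ for a constant form factor $F$, and about $2.7$ for the one measured in $\eta\to\pi^+\pi^-\gamma$~\cite{KLOEppg}. We use $\langle x^{-1}\rangle=3$. With $\B_{\gamma\gamma}^+$ still arbitrary, Eq.~(\ref{master}) improves on the direct limit whenever $\B_D<3.3\times10^{-3}$. It fails to do so only if about 8\% or more of all $\eta\to\pi^+\pi^-\gamma$ decays violate $CP$.

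The size of $\B_D$ can be estimated from the decay-plane asymmetry $A_\phi$ in $\eta\to\pi^+\pi^-e^+e^-$~\cite{Geng,Gao}. Suppose that the electric and magnetic amplitudes have a constant real ratio $\tan\chi$, as for dipole couplings with a common $P$-wave form factor. The angle $\phi$ between the two planes is then distributed as $1\pm\lambda\cos2(\phi-\chi)$, and $|A_\phi|=(2\lambda/\pi)|\sin2\chi|$.

For lepton velocity $v$ in the pair frame, the constant and modulated terms have weights $v(3-v^2)/2$ and $v^3/2$ per unit $\ln M_{ee}^2$~\cite{Kroll}. The first integrates to
\begin{equation}
K=\frac{3\pi}{\alpha}\,\frac{\B(\eta\to\pi^+\pi^-e^+e^-)}{\B(\eta\to\pi^+\pi^-\gamma)}\simeq8.1 .
\end{equation}
It exceeds twice the second by $\frac32v(1-v^2)$, which is concentrated at threshold and integrates to one. Hence $\lambda\simeq(K-1)/(2K)=0.44$.

The KLOE value $A_\phi=(-0.6\pm2.5\pm1.8)\%$~\cite{KLOEA} means $|A_\phi|<5.2\%$, or $|\sin2\chi|<0.19$. The chiral anomaly accounts for the measured rate, which selects the solution with small $\chi$. Then $\B_D<4\times10^{-4}$, and Eq.~(\ref{master}) gives $\B_{00}\lesssim1.3\times10^{-4}$. This last number is only an estimate, since it assumes a constant $\chi$ and combines two 90\% limits.

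\section{$\eta\to\pi^+\pi^-$ with the $\eta'$ tag}

By Eq.~(\ref{final}), the charged projection in Eq.~(\ref{stcf}) implies $\B_{00}<3.5\times10^{-7}$ at STCF, half the direct projection. At this level, case (i) requires $\B_D\ll10^{-5}$ and $\B_{\gamma\gamma}^+\ll10^{-2}$. Any further gain in the charged channel carries over to the neutral one.

Such a gain is available, because the fits of Ref.~\cite{Kang} use only invariant masses, while the tag also supplies an axis. Let $k_{1,2}$ be the momenta of the tag pions and $q_{1,2}$ those of the $\eta$ candidate. In the rest frame of the candidate, take the third axis normal to $\bm k_1$ and $\bm k_2$. Let $\bm u$ be the direction of $\bm q_1$, and put $z=|u_3|$. Since the $\eta$ has spin zero, the signal is exactly uniform in $z\in[0,1]$, whatever the dynamics of $\eta'\to\pi^+\pi^-\eta$.

For the background we use Bohr's reflection argument~\cite{Bohr}. A reflection in the tag plane leaves $k_1$, $k_2$ and the $\eta'$ momentum fixed. It multiplies a $P$-conserving amplitude of five pseudoscalars by $(-1)^5$. The $\eta'\to4\pi$ amplitude is therefore odd in $u_3$ and vanishes at $z=0$. This is the familiar factor $\epsilon_{\mu\nu\alpha\beta}q_1^\mu q_2^\nu k_1^\alpha k_2^\beta$~\cite{Guo}. The interference with the signal is also odd in $u_3$, and it cancels in the $z$ distribution.

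Through the $D$ wave of the candidate pair, the most general odd amplitude is $u_3(c_0+\bm c\cdot\bm u)$, with $\bm c$ in the tag plane. Averaging over the azimuth of $\bm u$ gives the normalized background density
\begin{align}
b(z)&=3(1-w)z^2+\tfrac{15}{2}wz^2(1-z^2)\le Cz^2,\label{bz}\\
w&=\frac{\overline{|\bm c|^2}}{5\overline{|c_0|^2}+\overline{|\bm c|^2}},\qquad C=3+\tfrac92w .
\end{align}
The bars denote averages over the tag variables. For a $\pi^0\pi^0$ candidate, Bose symmetry gives $c_0=0$ and $C=15/2$.

For a $\pi^+\pi^-$ candidate, let $q_1$ and $k_1$ belong to the positive pions and put $t=(k_1+k_2)^2$. The leading ChPT amplitude~\cite{Guo} is the $\epsilon$ tensor times $m_\eta^2+t-(q_1+k_2)^2-(q_2+k_1)^2$. It has the above form, with $\bm c=\beta m_\eta(\bm k_2-\bm k_1)$ and
\begin{equation}
c_0=\tfrac32(m_\eta^2+t)-\tfrac12m_{\eta'}^2-4m_\pi^2 .
\end{equation}
The $\epsilon$ tensor weights the helicity angle $\theta$ of the tag pair by $\sin^2\theta$, so that $\overline{\cos^2\theta}=1/5$. At fixed $t$,
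\begin{equation}
\overline{|\bm c|^2}=\tfrac15\beta^2m_\eta^2(t-4m_\pi^2)(4+\gamma_t^2),
\end{equation}
where $\gamma_t=(m_{\eta'}^2-m_\eta^2-t)/(2m_\eta\sqrt t)$. Over the allowed range of $t$, the largest value of $w$ is $0.24$, near $t=0.095$~GeV$^2$. Thus $w<1/4$, and we may take $C=33/8$. Higher partial waves can modify $C$ but cannot remove the zero, and $C$ can be measured in the mass sidebands.

To evaluate the gain, we model the total background by $h(z)=(1-f)b(z)+f$. The fraction $f$ stands for the events that lack the zero, which we take to be flat in $z$. A Gaussian resolution $\sigma_z$ replaces $z^2$ by $z^2+\sigma_z^2$ and so adds about $C\sigma_z^2$ to $f$. We also assume that the efficiency and the mass line shapes do not depend on $z$, and that the fits are in the Gaussian regime.

Divide the sample into slices of $z$, with signal fractions $s_i$ and background fractions $h_i$, and repeat the mass fit in each slice with a free background. If the inclusive fit has variance $V$, slice $i$ estimates the total signal with variance $Vh_i/s_i^2$. The weighted mean has variance $V/G$, where $G=\sum_is_i^2/h_i$. For fine slices, Eq.~(\ref{bz}) gives
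\begin{equation}
G=\int_0^1\frac{dz}{h(z)}\ge\frac{\arctan\kappa}{\kappa f},\quad \kappa=\sqrt{\frac{C(1-f)}{f}} .
\label{gain}
\end{equation}
The expected upper limit falls by $\sqrt G$. Table~\ref{tab} applies this factor to Eq.~(\ref{stcf}).

\begin{table}[t]
\caption{Projected 90\% C.L. limits for $10^{12}$ $J/\psi$ events. The first row uses no angular information, and its two direct limits are those of Ref.~\cite{Kang}. The other rows rescale them by Eq.~(\ref{gain}). Only the last column assumes case (i).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$f$ & $\sqrt G$ & $\B_{+-}$ & $\B_{00}$, direct & $\B_{00}$, Eq.~(\ref{final})\\
 & (charged) & $(10^{-8})$ & $(10^{-7})$ & $(10^{-7})$\\
\hline
-- & 1 & 7.5 & 6.9 & 3.5\\
0.3 & 1.16 & 6.5 & 6.7 & 3.0\\
0.1 & 1.52 & 4.9 & 5.2 & 2.3\\
0.02 & 2.30 & 3.3 & 3.5 & 1.5\\
\end{tabular}
\end{ruledtabular}
\end{table}

The value of $f$ must come from data or a full simulation. BESIII found about 1650 $\eta'\to2(\pi^+\pi^-)$ decays, with 2047 candidates in a 30~MeV window~\cite{BES4pi}. This suggests $f\sim0.2$--$0.3$ for the charged channel before any optimization, and the neutral sample is less pure. We stop at $f=0.02$ because, with of order $10^4$ background entries under the charged peak, the most useful slices then hold only a few tens of events. The absolute values in Table~\ref{tab} also inherit the statistical fluctuation of the single simulated sample behind Eq.~(\ref{stcf}).

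\section{Summary}

The decays $\eta\to\pi^+\pi^-$ and $\eta\to\pi^0\pi^0$ cannot be adjusted independently. With two channels, $CPT$ invariance and unitarity confine the ratio of their rates to $[1/R,R]$, where $R\simeq3.9$, and both ends are attainable. Equation~(\ref{master}) extends the upper bound to the radiative channels.

Without direct radiative $CP$ violation, present data give $\B(\eta\to\pi^0\pi^0)<2.1\times10^{-5}$, compared with the direct limit of $3.5\times10^{-4}$. An arbitrary $CP$-violating two-photon amplitude weakens this to $5.5\times10^{-5}$. The electric part of $\eta\to\pi^+\pi^-\gamma$ is the one input for which total rates do not suffice. It would have to reach about 8\% of that decay to remove the improvement, whereas the measured asymmetry indicates less than 1\%.

At STCF, the same relation halves the projected limit on the neutral mode. The zero of the $\eta'\to4\pi$ background in the tag plane lowers the projections further, to $(3.3$--$6.5)\times10^{-8}$ for $\eta\to\pi^+\pi^-$ and $(1.5$--$3.0)\times10^{-7}$ for $\eta\to\pi^0\pi^0$, under the assumptions stated above. Both ideas can be applied to the existing BESIII sample.

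\end{document}
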